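# A short proof of eigenpair convergence for the stochastic Dirac operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dumaz and Labbé proved that the weighted eigenpair measure of the one-dimensional stochastic Dirac operator converges from finite to infinite volume, in probability and in every $L^p$. We give a short, self-contained proof. It consists of one first-moment estimate and one deterministic proposition, which rests on the Bolzano–Weierstrass theorem and Parseval's identity. Anderson localization, an input to the original proof, is a by-product of ours. The convergence obtained is slightly stronger, and is uniform in the boundary conditions.

## 1. Setting and result

### The operators

Fix $\kappa_0\ge0$ and $\kappa>0$. Let $B_0,B_1,B_2$ be independent two-sided Brownian motions, and put
$$
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\mathcal V=\begin{pmatrix}\kappa_0B_0+\kappa B_1&\kappa B_2\\ \kappa B_2&\kappa_0B_0-\kappa B_1\end{pmatrix},\qquad
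u(\theta)=\begin{pmatrix}\sin\theta\\ \cos\theta\end{pmatrix}.
$$
The stochastic Dirac operator of [DL26] is $J\partial_t+\dot{\mathcal V}$, in the Stratonovich sense. We recall its definition.

For $t\ge s$, let $Y^s(t)$ solve $dY^s=J\,(\circ d\mathcal V)\,Y^s$ with $Y^s(s)=I$. Since $J\mathcal V$ has trace zero, $\det Y^s=1$. By pathwise uniqueness, $Y(t):=Y^{-n}(t)Y^{-n}(0)^{-1}$ almost surely does not depend on the integer $n\ge|t|$, and for each fixed $s$ we have $Y^s(\cdot)=Y(\cdot)Y(s)^{-1}$ almost surely. The continuous path $Y$ is called $Y_0(0,\cdot)$ in [DL26]. It satisfies $Y(0)=I$ and $Y^{\mathsf T}JY=J$.

When $v=Y^{-1}y$ is locally absolutely continuous, set
$$
\mathcal Sy=JYv'=YK^{-1}Jv',\qquad K=Y^{\mathsf T}Y .
$$
Then
$$
\mathcal Sy=\lambda y\iff v'=-\lambda Y^{-1}Jy\iff Jv'=\lambda Kv. \tag{1}
$$
This is a linear ODE with continuous coefficients. Its solutions are therefore $y(t)=Y_\lambda(t)y(0)$, where the matrix $Y_\lambda(t)$ is continuous in $(\lambda,t)$ and smooth in $\lambda$.

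The operator $\mathcal S_\infty$ is $\mathcal S$ on the domain $\{y: y,\mathcal Sy\in L^2(\mathbb R,\mathbb R^2)\}$. For $1\le L<\infty$, the operator $\mathcal S_L$ is defined in the same way on $[-L,L]$, with boundary conditions
$$
y(-L)\in\mathbb R\,u(\alpha),\qquad y(L)\in\mathbb R\,u(\beta).
$$
In [DL26] the length $2L$ is called $\tau$.

From the theory of canonical systems we use only the two classical facts that underlie these definitions [W, R].

* Since $K$ is continuous and positive definite, $\mathcal S_L$ is self-adjoint with compact resolvent. In particular, it has an orthonormal basis of eigenfunctions.
* Since moreover $\operatorname{tr}K\ge2$ is integrable at neither end of $\mathbb R$, the operator $\mathcal S_\infty$ is self-adjoint.

All eigenvalues are simple. For $\mathcal S_L$ this follows from the boundary condition. For $\mathcal S_\infty$, the Wronskian $y^{\mathsf T}J\tilde y=v^{\mathsf T}J\tilde v$ of two $L^2$ solutions of (1) is constant and integrable, hence zero.

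### The eigenpair measures

Fix $0<c<\kappa^2$. Let $\mathcal F$ be the space of continuous $f:\mathbb R\to\mathbb R^2$ such that $e^{c|t|}f(t)\to0$ at infinity, with norm $\sup_t e^{c|t|}|f(t)|$. Let $X=\mathbb R\times(\mathcal F/\pm)$, with the metric
$$
|\lambda-\lambda'|+\min_\pm\|f\pm f'\|_{\mathcal F}.
$$

We normalize each eigenfunction of $\mathcal S_L$ in $L^2[-L,L]$. We then extend it continuously to $\mathbb R$, affinely on $L\le|t|\le L+1$ and by zero beyond. Let $\mathcal E_L\subset X$ be the resulting set of eigenpairs. Let $\mathcal E_\infty\subset X$ be the set of those normalized eigenpairs of $\mathcal S_\infty$ whose eigenfunction lies in $\mathcal F$. A priori, $\mathcal E_\infty$ could be empty.

For $1\le L\le\infty$ define
$$
w(\lambda,\psi)=\frac{|\psi(0)|^2}{1+\lambda^2},\qquad
\nu_L=\sum_{x\in\mathcal E_L}w(x)\,\delta_x,\qquad
\mu_L=(1+\lambda^2)\,\nu_L=\sum_{(\lambda,\psi)\in\mathcal E_L}|\psi(0)|^2\delta_{(\lambda,\psi)} .
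$$
Let $\mathscr M$ be the space of measures on $X$ that are finite on each set $\{|\lambda|\le A\}$. Its topology is defined by integration against bounded continuous functions with compact support in $\lambda$.

**Theorem 1.**

**(a)** *Almost surely, the normalized eigenfunctions of $\mathcal S_\infty$ all lie in $\mathcal F$ and form an orthonormal basis, and $\nu_\infty$ is finite.*

**(b)** *Let $L_n\to\infty$ and $(\alpha_n,\beta_n)$ be any deterministic sequences, and let $\nu_n$ be the corresponding measures. Then $\nu_n\to\nu_\infty$ weakly, in probability. For every bounded continuous $F:X\to\mathbb R$ and every $1\le p<\infty$,*
$$
\mathbb E\,|\nu_n(F)-\nu_\infty(F)|^p\to0 .
$$

**(c)** *In particular, for any fixed boundary conditions, $\mu_L\to\mu_\infty$ in probability in $\mathscr M$. Moreover, $\mathbb E|\mu_L(F)-\mu_\infty(F)|^p\to0$ for every $1\le p<\infty$ and every bounded continuous $F$ with compact support in $\lambda$.*

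### Previous work and what is new

Part (c) with $c=\kappa^2/2$ is Theorem 2 of Dumaz and Labbé [DL26], which they call the main achievement of their article. Part (a) is also due to them. To my knowledge, theirs is the only earlier proof. It uses the following ingredients.

1. Stochastic flows, and an exact finite-volume intensity formula involving Brownian bridges (their §§3.2, 4.1, 4.3).
2. Weyl functions, Herglotz representations, convergence of matrix spectral measures, and the whole-line spectral representation (§§3.6, 5.1).
3. A separate proof of localization (§5.2).
4. Tightness, obtained from weighted Hölder estimates and the Arzelà–Ascoli theorem (Appendix A).
5. The theorems of Prokhorov and Skorokhod, followed by a proof that subsequential limits are atomic and an identification of their atoms (§6.1).

The proof below dispenses with items 2–5 and replaces item 1 by a single inequality. The new ingredient is Proposition 3: *for every path $Y$*, boundedness of one numerical sequence implies both convergence of the eigenpair measures and completeness of the limiting eigenfunctions. It then remains to bound the expectation of that sequence. Part (b) is a modest strengthening of [DL26], since it gives uniformity in the boundary conditions and removes the cutoff in $\lambda$.

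Several ideas are borrowed.

* Proving localization from finite-volume eigenfunction estimates goes back to [GMP, KS, C].
* The phase diffusion in Lemma 4 comes from [KVV].
* The changes of variables and of measure in Lemma 5 are those of Rifkind and Virág [RV]. They were adapted to fixed boundary conditions in [DL23, DL26].
* Bounding spectral mass with test functions, as in Lemma 2, is classical and is also done in [DL26].
* As in [DL26], we identify the limit from an inequality and a conservation of mass. Here the conservation law is just Parseval's identity, which is why no spectral measure is needed.

Sections 2–4 prove Theorem 1 without using any result of [DL26]. Section 5 recovers their Theorems 1 and 4 and their Corollary 3.

## 2. A deterministic criterion

In this section, $Y$ is any continuous path in $SL_2(\mathbb R)$ with $Y(0)=I$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathbb R,\mathbb R^2)$.

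**Lemma 2.** *There are $h_1,\dots,h_4\in L^2$, supported in $[0,1]$, such that every solution of $\mathcal S\psi=\lambda\psi$ on $[0,1]$ satisfies*
$$
w(\lambda,\psi)\le\sum_{i=1}^4\langle h_i,\psi\rangle^2 .
$$
*Moreover, for all $1\le L\le\infty$ and all boundary conditions,*
$$
\nu_L(X)\le D:=2\int_0^1\|Y(t)\|_{\rm HS}^2\,dt .
$$

*Proof.* Let $v=Y^{-1}\psi$. Integrating the derivative of $(1-t)v(t)$ and using (1) gives
$$
\psi(0)=\int_0^1Y^{-1}\psi\,dt+\lambda\int_0^1(1-t)Y^{-1}J\psi\,dt .
$$
Let the $h_i$ be the rows of $Y^{-1}$ and of $(1-t)Y^{-1}J$, restricted to $[0,1]$. The first claim is the Cauchy–Schwarz inequality. Since $\|Y^{-1}\|_{\rm HS}=\|Y\|_{\rm HS}$, we have $\sum_i\|h_i\|^2\le D$. The second claim now follows from Bessel's inequality. ∎

Fix $a\in(c,\kappa^2)$. For a nonzero solution $\psi$ of (1) on $[-L,L]$, put
$$
R(\psi)=\max_{|t|\le L}\Big(\log\frac{|\psi(t)|}{|\psi(0)|}+a|t|\Big)\ge0 .
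$$
The quantity that controls the convergence is
$$
Z_L=\int R\,d\nu_L=\sum_{(\lambda,\psi)\in\mathcal E_L}w(\lambda,\psi)R(\psi).
$$
Given sequences $L_n,\alpha_n,\beta_n$, we write $\mathcal E_n,\nu_n,Z_n$ for the corresponding objects.

**Proposition 3.** *Suppose that $L_n\to\infty$ and $\sup_nZ_n<\infty$. Then $\nu_n\to\nu_\infty$ weakly, and the eigenfunctions in $\mathcal E_\infty$ form an orthonormal basis of $L^2$.*

*Proof.* For $A,r>0$, define the set of good eigenpairs
$$
G_n=\{(\lambda,\psi)\in\mathcal E_n:\ |\lambda|\le A,\ R(\psi)\le r\}.
$$

**Step 1: good eigenpairs accumulate only at eigenpairs.** We claim that if $\Phi:X\to\mathbb R$ is continuous, and nonnegative on $\mathcal E_\infty$, then
$$
\limsup_n\sum_{G_n}\Phi\le\sum_{\mathcal E_\infty}\Phi. \tag{2}
$$

A good eigenfunction satisfies $|\psi(t)|\le e^r|\psi(0)|e^{-a|t|}$ on $[-L_n,L_n]$. Its normalization gives the lower bound, and Lemma 2 the upper bound, in
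$$
ae^{-2r}\le|\psi(0)|^2\le(1+A^2)D .
$$
By the lower bound and $\nu_n(X)\le D$, the cardinality of $G_n$ is bounded in $n$. By the upper bound, all good eigenfunctions, once extended, satisfy
$$
|\psi(t)|\le Ce^{-a|t|}\qquad(t\in\mathbb R), \tag{3}
$$
with $C$ independent of $n$.

Take a subsequence realizing the limsup in (2). By Bolzano–Weierstrass, we may assume that $G_n=\{(\lambda_{n,j},\psi_{n,j}):1\le j\le k\}$ with $k$ fixed, and that each $(\lambda_{n,j},\psi_{n,j}(0))$ converges in $\mathbb R^3$, say to $(\lambda_j,q_j)$.

On $[-L_n,L_n]$ we have $\psi_{n,j}=Y_{\lambda_{n,j}}\psi_{n,j}(0)$. Hence $\psi_{n,j}$ converges locally uniformly to the solution $\psi_j=Y_{\lambda_j}q_j$. By (3) and $a>c$, it also converges in $\mathcal F$. By (3) and dominated convergence,
$$
\langle\psi_i,\psi_j\rangle=\lim_n\int_{-L_n}^{L_n}\psi_{n,i}^{\mathsf T}\psi_{n,j}\,dt=\delta_{ij}.
$$
So the $(\lambda_j,\psi_j)$ are $k$ distinct points of $\mathcal E_\infty$, and (2) follows.

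**Step 2: the other eigenpairs contribute little to Parseval's identity.** Let $f\in L^2$ have compact support, and let $\varepsilon>0$. We claim that for $A$ and $r$ large enough,
$$
\limsup_nT_n(f)\le2\varepsilon,\qquad\text{where }\ T_n(f)^2=\sum_{\mathcal E_n\setminus G_n}\langle f,\psi\rangle^2. \tag{4}
$$

Choose $g$ with $Y^{-1}g\in C^1_c$ and $\|f-g\|\le\varepsilon$. For large $n$, both supports lie in $(-L_n,L_n)$. Bessel's inequality then gives $T_n(f)\le\varepsilon+T_n(g)$.

The function $g$ is in the domain of $\mathcal S_{L_n}$, so $\lambda\langle g,\psi\rangle=\langle\mathcal Sg,\psi\rangle$ on $\mathcal E_n$. We use this, with Bessel's inequality, for the terms with $|\lambda|>A$. The remaining terms have $|\lambda|\le A$ and $R(\psi)>r$. For them, the formula $\psi=Y_\lambda\psi(0)$ on the support of $g$ gives $\langle g,\psi\rangle^2\le C_{A,g}\,w(\lambda,\psi)$. Thus
$$
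T_n(g)^2\le\frac{\|\mathcal Sg\|^2}{A^2}+C_{A,g}\,\frac{Z_n}{r}.
$$
Choosing first $A$ and then $r$ proves (4). Increasing either parameter further only decreases $T_n(f)$.

**Step 3: no mass is lost.** Let $f_1,\dots,f_m\in L^2$ have compact support, and put
$$
P(\lambda,\psi)=\sum_i\langle f_i,\psi\rangle^2,\qquad N=\sum_i\|f_i\|^2 .
$$
Parseval's identity gives $\sum_{\mathcal E_n}P=N$ for large $n$. Bessel's inequality gives $\sum_{\mathcal E_\infty}P\le N$.

Let $\Phi:X\to\mathbb R$ be continuous, with $|\Phi|\le P$ on $\mathcal E_\infty$ and on every $\mathcal E_n$. On these sets, $0\le P\pm\Phi\le2P$. We bound the sum of $P\pm\Phi$ over $G_n$ by (2), and its sum over $\mathcal E_n\setminus G_n$ by (4). Letting $\varepsilon\to0$, we obtain
$$
N+\limsup_n\Big(\pm\sum_{\mathcal E_n}\Phi\Big)\ \le\ \sum_{\mathcal E_\infty}(P\pm\Phi)\ \le\ N\pm\sum_{\mathcal E_\infty}\Phi. \tag{5}
$$
Hence $\sum_{\mathcal E_n}\Phi\to\sum_{\mathcal E_\infty}\Phi$.

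By Lemma 2, we may take $f_i=h_i$ and $\Phi=wF$, for any continuous $F$ with $|F|\le1$. This proves weak convergence.

Taking instead $m=1$ and $\Phi=0$ in (5) gives $\sum_{\mathcal E_\infty}\langle f,\psi\rangle^2=\|f\|^2$ for every compactly supported $f\in L^2$. This proves completeness. ∎

## 3. The probabilistic estimate

Put $\sigma=(\kappa_0^2+\kappa^2)^{1/2}$.

**Lemma 4.** *Fix $s,\lambda,\alpha\in\mathbb R$. Write the solution of $\mathcal Sy=\lambda y$ with $y(s)=u(\alpha)$ as $y=e^{\rho}u(\theta)$, where $\theta$ is continuous and $\theta(s)=\alpha$. On $[s,\infty)$, the processes $\theta$ and $\rho$ are independent Brownian motions, with respective drifts $\lambda$ and $\kappa^2$ and respective variances $\sigma^2$ and $\kappa^2$ per unit time.*

*Proof.* Write $y=Y^s\tilde v$. By (1), $\tilde v'=-\lambda(Y^s)^{-1}JY^s\tilde v$ and $\tilde v(s)=u(\alpha)$. So $\tilde v$ is $C^1$ and adapted to the increments of the noise after time $s$. The product rule gives $dy=J(\circ d\mathcal V-\lambda\,dt)\,y$.

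With $z=y_2+iy_1=e^{\rho+i\theta}$ and $B=B_1+iB_2$, this equation reads
$$
dz=i\lambda z\,dt-i\kappa_0z\circ dB_0+i\kappa\bar z\circ d\bar B .
$$
Taking logarithms,
$$
d\theta=\lambda\,dt-\kappa_0\,dB_0+\kappa\operatorname{Re}(e^{2i\theta}\circ dB),\qquad
d\rho=\kappa\operatorname{Im}(e^{2i\theta}\circ dB).
$$
The covariation is $d[\theta,B]=\kappa e^{-2i\theta}dt$, so $e^{2i\theta}\circ dB=e^{2i\theta}dB+i\kappa\,dt$. By Lévy's characterization, the real and imaginary parts of $\int_s^t e^{2i\theta}dB$, together with $B_0(t)-B_0(s)$, are three independent standard Brownian motions. ∎

**Lemma 5.** *For all $1\le L<\infty$ and all $\alpha,\beta$,*
$$
\mathbb E Z_L\le\frac{\kappa^2+\kappa}{\kappa^2-a}.
$$

*Proof.* Let $y_\lambda=e^{\rho_\lambda}u(\theta_\lambda)$ be the solution in Lemma 4 with $s=-L$. Let $\psi_\lambda$ be $y_\lambda$, normalized on $[-L,L]$ and extended as before. Put $\Theta(\lambda)=\theta_\lambda(L)$. Then
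$$
\mathcal E_L=\{(\lambda,\psi_\lambda):\Theta(\lambda)\in\beta+\pi\mathbb Z\}. \tag{6}
$$

*Change of variables.* Let $v=Y^{-1}y_\lambda$. From $Jv'=\lambda Kv$ we get
$$
(v^{\mathsf T}J\partial_\lambda v)'=v^{\mathsf T}Kv=|y_\lambda|^2 .
$$
Also $v^{\mathsf T}J\partial_\lambda v=y_\lambda^{\mathsf T}J\partial_\lambda y_\lambda=|y_\lambda|^2\partial_\lambda\theta_\lambda$, which vanishes at $-L$. Therefore
$$
\Theta'(\lambda)=\frac{\int_{-L}^L|y_\lambda|^2\,dt}{|y_\lambda(L)|^2}>0,
\qquad
m_\lambda:=|\psi_\lambda(0)|^2\,\Theta'(\lambda)=e^{-2(\rho_\lambda(L)-\rho_\lambda(0))}.
$$
For measurable $H\ge0$, (6) gives $\nu_L(H)=\sum_{k\in\mathbb Z}\varphi(\beta+k\pi)$. Here $\varphi(\Theta(\lambda))=(wH)(\lambda,\psi_\lambda)$, and $\varphi=0$ outside the open interval $\Theta(\mathbb R)$. For any interval $I$ of length at most $\pi$, the substitution $\beta+k\pi=\Theta(\lambda)$ yields
$$
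\int_I\nu_L(H)\,d\beta=\int_{\mathbb R}\mathbf 1_{\{\Theta(\lambda)\in I+\pi\mathbb Z\}}\,H(\lambda,\psi_\lambda)\,m_\lambda\,\frac{d\lambda}{1+\lambda^2}. \tag{7}
$$

*Change of measure.* Fix $\lambda$. By Lemma 4, $\rho_\lambda(t)-\rho_\lambda(0)=\kappa W(t)+\kappa^2t$ on $[-L,L]$, where $W$ is a two-sided Brownian motion independent of $\theta_\lambda$. Thus
$$
m_\lambda=e^{-2\kappa W(L)-2\kappa^2L}
$$
is the Cameron–Martin density that gives $W$ the drift $-2\kappa$ on $[0,L]$. Under the probability $m_\lambda\,d\mathbb P$, the process $\theta_\lambda$ therefore keeps its law. The process $\rho_\lambda-\rho_\lambda(0)$ remains independent of $\theta_\lambda$, and on $[-L,L]$ it has the law of
$$
\xi(t)=\kappa W_1(t)-\kappa^2|t|, \tag{8}
$$
where $W_1$ is a standard two-sided Brownian motion.

*Two Gaussian bounds.* For $\delta>0$, the variable $\sup_{t\ge0}(\kappa W_1(t)-\delta t)$ is exponential with mean $\kappa^2/(2\delta)$. Hence
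$$
\mathbb E[m_\lambda R(\psi_\lambda)]\le\mathbb E\sup_{t\in\mathbb R}\big(\xi(t)+a|t|\big)\le\frac{\kappa^2}{\kappa^2-a}.
$$
Next, $\Theta(\lambda)$ is Gaussian with variance $2L\sigma^2\ge2\kappa^2$, so its density is at most $1/(\pi\kappa)$. By comparison with the integral, the sum of a unimodal probability density over a translate of $\pi\mathbb Z$ is at most $1/\pi$ plus its maximum. Hence
$$
\mathbb P(\Theta(\lambda)\in I+\pi\mathbb Z)\le(1+\kappa^{-1})\,\frac{|I|}{\pi}.
$$
Take expectations in (7) with $H=R$. Independence and these two bounds give
$$
\mathbb E\Big[\frac1{|I|}\int_IZ_L\,d\beta\Big]\le\frac{\kappa^2+\kappa}{\kappa^2-a}. \tag{9}
$$

*A fixed boundary condition.* The function $\lambda\mapsto w(\lambda,\psi_\lambda)R(\psi_\lambda)$ is continuous and nonnegative. So for $H=R$ the function $\varphi$ is nonnegative and lower semicontinuous, and hence so is $\beta\mapsto Z_L$. The value of $Z_L$ at any given $\beta$ is thus at most the liminf, as $j\to\infty$, of its averages over $[\beta,\beta+1/j]$. Fatou's lemma and (9) finish the proof. ∎

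## 4. Proof of Theorem 1

Fix sequences as in (b). By (6) and the monotonicity of $\Theta$, the $\nu_n$ and $Z_n$ are measurable.

**(a)** By Lemma 5 and Fatou's lemma, $Z_*=\liminf_nZ_n$ is almost surely finite. Apply Proposition 3 along the indices $n$ with $Z_n\le Z_*+1$. It shows that the eigenfunctions in $\mathcal E_\infty$ form an orthonormal basis. Since eigenvalues are simple, $\mathcal S_\infty$ has no other eigenpairs. The measure $\nu_\infty$ is finite by Lemma 2. It is measurable because it is the limit of $\nu_n$ along this measurable subsequence.

**(b)** Let $d$ be a metric for weak convergence of finite measures on $X$. For $\varepsilon,M>0$,
$$
\mathbb P\big(d(\nu_n,\nu_\infty)>\varepsilon\big)\le\mathbb P\big(d(\nu_n,\nu_\infty)>\varepsilon,\ Z_n\le M\big)+\frac{\mathbb EZ_n}{M}.
$$
For each path $Y$, the event on the right occurs for only finitely many $n$. Otherwise those indices would form a subsequence contradicting Proposition 3. Its probability therefore tends to $0$. Letting $M\to\infty$ and using Lemma 5 proves convergence in probability.

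By Lemma 2, $|\nu_n(F)-\nu_\infty(F)|\le2D\sup|F|$. By Lemma 4 with $s=\lambda=0$, the norm of each column of $Y$ is a geometric Brownian motion on $[0,1]$. So $D$ has moments of all orders, and dominated convergence gives convergence in $L^p$.

**(c)** If $F$ is bounded and continuous with compact support in $\lambda$, then $(1+\lambda^2)F$ is bounded and continuous, and $\mu_L(F)=\nu_L((1+\lambda^2)F)$. For the same reason, $\nu\mapsto(1+\lambda^2)\nu$ is continuous from the weak topology to $\mathscr M$. Both claims now follow from (b). ∎

## 5. The other results on the localized regime

The statements below are due to Dumaz and Labbé. Part (i) is their Theorem 4. Part (ii), together with Theorem 1(a) above, is their Theorem 1. Part (iii) is their Corollary 3. Uniformity in the boundary conditions lets us prove (i) without their asymptotic analysis of Brownian bridges.

Let $\xi$ be as in (8), and put $\gamma_\lambda(t)=U+\sigma W_2(t)+\lambda t$. Here $U$ is uniform on $[0,2\pi)$, $W_2$ is a two-sided Brownian motion, and $U,W_1,W_2$ are independent.

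**Corollary 6.**

**(i)** *For every measurable $F\ge0$ on $X$,*
$$
\mathbb E\,\mu_\infty(F)=\int_{\mathbb R}\mathbb E\,F\Big(\lambda,\frac{e^{\xi}u(\gamma_\lambda)}{\|e^\xi\|_{L^2(\mathbb R)}}\Big)\frac{d\lambda}{\pi}.
$$

**(ii)** *Almost surely, the spectrum of $\mathcal S_\infty$ is $\mathbb R$, and every eigenfunction satisfies $|t|^{-1}\log|\psi(t)|\to-\kappa^2$ as $|t|\to\infty$.*

**(iii)** *For fixed boundary conditions, there are enumerations $(x_{m,L})_{m\ge1}$ of $\mathcal E_L$ and $(x_m)_{m\ge1}$ of $\mathcal E_\infty$ such that $(x_{m,L})_{m\le M}\to(x_m)_{m\le M}$ in probability for every $M$.*

*Proof.* (i) Let $F\ge0$ be bounded and continuous. Choose $\alpha\in[0,2\pi)$ and $\beta\in[0,\pi)$ uniformly, independently of each other and of the noise. By Lemma 4, the law of the increments of $(\theta_\lambda,\rho_\lambda)$ does not depend on $\alpha$. So $\theta_\lambda(0)$ modulo $2\pi$ is uniform and independent of these increments. Formula (7) with $I=[0,\pi)$ and the change of measure (8) give
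$$
\mathbb E\,\nu_L(F)=\int_{\mathbb R}\mathbb E\,F\big(\lambda,[e^\xi u(\gamma_\lambda)]_L\big)\frac{d\lambda}{\pi(1+\lambda^2)},
$$
where $[\,\cdot\,]_L$ means restricting to $[-L,L]$, normalizing and extending.

The left side tends to $\mathbb E\nu_\infty(F)$, because Theorem 1(b) gives $L^1$ convergence uniformly in $(\alpha,\beta)$. On the right, $e^\xi u(\gamma_\lambda)\in\mathcal F$ almost surely, and $[\phi]_L\to\phi/\|\phi\|$ in $\mathcal F$ for every nonzero $\phi\in\mathcal F$. Dominated convergence thus identifies the finite measure $\mathbb E\nu_\infty$. Multiplying it by $1+\lambda^2$ proves (i).

(ii) Almost surely, $\xi(t)/|t|\to-\kappa^2$. By (i), the pairs without the stated decay rate have $\mu_\infty$-mass zero almost surely. Every eigenpair has positive mass, so every eigenfunction has this rate.

Now fix $\lambda\in\mathbb Q$, and let $y=e^\rho u(\theta)$ be as in Lemma 4 with $s=0$. For each integer $\ell\ge1$, independence of increments gives almost surely some $k\ge0$ such that $|\rho-\rho(k\ell)|\le1$ on $[k\ell,(k+1)\ell]$. Fix a nonzero $\chi\in C_c^1(0,1)$ and put $f(t)=\chi(t/\ell-k)\,y(t)$. Then $(\mathcal S-\lambda)f=\ell^{-1}\chi'(t/\ell-k)Jy$, so
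$$
\frac{\|(\mathcal S_\infty-\lambda)f\|}{\|f\|}\le\frac{e^2\|\chi'\|_{L^2}}{\ell\,\|\chi\|_{L^2}} .
$$
Letting $\ell\to\infty$ shows that $\lambda$ is in the spectrum. The spectrum is closed and almost surely contains $\mathbb Q$, so it equals $\mathbb R$.

(iii) We use the enumeration of [DL26]. List $\mathcal E_\infty$ by decreasing $w$, which is possible because $\nu_\infty$ is finite. For $m\le L$, let $x_{m,L}$ be the point of $\mathcal E_L$ nearest to $x_m$ among those not yet chosen. List the remaining points by increasing $|\lambda|$. Break all ties by the smaller eigenvalue.

Each $x_m$ is an atom of $\nu_\infty$. So Theorem 1(b) and the portmanteau theorem give $\operatorname{dist}(x_m,\mathcal E_L)\to0$ in probability. Fix $M$. With probability tending to one, these distances for $m\le M$ are all less than half the minimal separation of $x_1,\dots,x_M$. The nearest points are then distinct. If also $L\ge M$, they are exactly $x_{1,L},\dots,x_{M,L}$. ∎
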